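\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Abelian family symmetries and the complete list of \\ neutrino mass matrices that they give in seesaw models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I find every constraint that an Abelian family symmetry can place on the light Majorana neutrino mass matrix in a tree-level seesaw model, for any number of heavy neutral fermions and any Higgs sector. Earlier lists came from scanning models with at most three right handed neutrinos. The infinitely many models give only finitely many sets of constraints. Up to relabelling and a partial inversion of the mass matrix, each is a set of texture zeros or one of eight patterns, and seven heavy fermions are always enough. Three of the eight do not occur in the earlier lists. The proof is analytic. It follows that additional heavy fermions cannot produce a new mass-independent prediction for the mixing matrix. When the charged lepton mass matrix is diagonal, no viable model has a mass-independent relation among the mixing angles and the Dirac phase. Every such model has at least five real parameters in the light neutrino mass matrix, and those with exactly five belong to a list of fifteen.
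\end{abstract}

\maketitle

\section{Introduction}

Majorana masses for three light neutrinos add nine free parameters to the Standard Model: three masses, three mixing angles and three phases. The seesaw mechanism \cite{seesaw} explains why the masses are small, but it brings in further parameters, and their number grows with the number of heavy fermions.

An Abelian family symmetry is the simplest way to remove some of these parameters. It forbids entries of the mass matrices, and the zeros may survive as relations among the light masses and the elements of the mixing matrix $U_{\rm MNS}=U_\ell^\dagger U_\nu$. One would like to know all the relations that can arise in this way.

Building on \cite{nogo1,nogo2}, Low \cite{low} searched by computer through the textures of models with up to three right handed neutrinos. She found that the only physical value at which a mixing angle can be fixed is zero, and constructed economical models with $\theta_{13}=0$. That prediction is now excluded \cite{nufit}, which leaves the question of what else an Abelian symmetry can predict.

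Zeros of the light mass matrix, of its inverse, and of both have been studied in \cite{fgm,lavinv,dev}, and more recently in \cite{kitagawa}. Non-diagonal charged lepton textures were surveyed in \cite{ludl}. Lavoura \cite{lav} found seesaw constraints that are not zeros of elements or cofactors. The work closest to this article is that of Liao, Marfatia and Whisnant \cite{lmw}, who scanned all type I textures with three right handed neutrinos and found nine such classes. Particular textures with more singlets have also been examined, for example in \cite{sinha}. Each of these studies fixes the field content in advance, so none shows whether more heavy fermions would keep producing new relations.

This article removes that restriction. The mass terms are represented by a graph, and every graph is shown to be equivalent to one with at most seven vertices. The resulting list contains the known relations and three new types.

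The paper is organised in the following way. Sec.~\ref{action} defines the models and states the classification. Sec.~\ref{graphs} translates it into a problem about graphs. Secs.~\ref{two} and \ref{one} find the mass matrices with several constraints and with one constraint. Sec.~\ref{mixing} gives the consequences for the mixing matrix, and Sec.~\ref{rge} deals with renormalisation. Three longer arguments are placed in appendices.

\section{The action of the symmetry on the seesaw mass matrix}\label{action}

Consider three lepton doublets and $n$ heavy neutral fermions. The full and the light neutrino mass matrices are
\begin{equation}\label{seesaw}
\mathcal{M}=\begin{pmatrix}M_L&M_D\\M_D^T&M_R\end{pmatrix},\qquad M=M_L-M_DM_R^{-1}M_D^T .
\end{equation}
This covers the type I, II and III mechanisms, the inverse, linear and double seesaws, and their combinations.

In a basis where an Abelian symmetry is diagonal, it sets some entries of $\mathcal M$ and of the charged lepton mass matrix $M_\ell$ to zero and leaves the others unrelated \cite{low}. Conversely, any set of zeros can be enforced with enough scalar fields \cite{grimus}. A \emph{model} is therefore a list of non-zero entries, treated as independent complex parameters, for which $\det M_R$ is not identically zero. The indices $1,2,3$ refer to this basis.

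The closure $V$ of the set of matrices $M$ that a model produces will be called its \emph{pattern}. It is an irreducible algebraic variety. If its complex dimension is $d$, the model imposes $6-d$ complex constraints. Rescaling rows and columns of $\mathcal M$ preserves its zeros, so every pattern is invariant under
\begin{equation}\label{scale}
M\rightarrow DMD,\qquad D\ \textrm{diagonal and invertible}.
\end{equation}
A pattern defined only by zeros of $M$ is a \emph{plain texture}. A family \emph{decouples} if $M$ is block diagonal with that family as one block. The cofactors of $M$ are written $C_{\alpha\beta}$. The principal minor on a subset $S$ of the families is $\Delta_S$, with $\Delta_\emptyset=1$.

New patterns can be made from old ones. Make $\nu_\alpha$ a heavy field, and introduce a new light field that couples only to it. Up to Eq.~\ref{scale}, this replaces $M$ by
\begin{equation}\label{pivot}
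M'_{\alpha\alpha}=-\frac{1}{M_{\alpha\alpha}},\qquad M'_{\alpha\beta}=\frac{M_{\alpha\beta}}{M_{\alpha\alpha}},\qquad M'_{\beta\gamma}=M_{\beta\gamma}-\frac{M_{\beta\alpha}M_{\alpha\gamma}}{M_{\alpha\alpha}}\qquad(\beta,\gamma\neq\alpha).
\end{equation}
This partial inversion is known as a principal \emph{pivot} \cite{pivot}. If $M$ is regarded as the linear relation $v=Mu$, the pivot is the exchange $(u_\alpha,v_\alpha)\rightarrow(v_\alpha,-u_\alpha)$.

The same construction can be applied to any set $S$ of families with $\Delta_S\not\equiv0$, and for all three it gives $-M^{-1}$. Up to signs and a common factor it sends $\Delta_T$ to $\Delta_{T\triangle S}$, where $\triangle$ is the symmetric difference. The eight principal minors can thus be placed on the corners of a cube, on which pivots act as reflections \cite{gaussoids}.

The main result is the following.

\begin{quote}
\emph{For any $n$, the pattern of a model is, after a pivot and a permutation of the families, either a plain texture or one of the eight patterns in Table~\ref{tabpat}. Conversely, every allowed pivot of these is the pattern of a model with $n\leq7$.}
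\end{quote}

\begin{table}
\begin{tabular}{|c|c|l|l|}
\hline
&$d$&Constraints&Earlier appearance, up to pivots\\
\hline\hline
1&4&$M_{11}=0,\quad C_{11}=0$&\cite{dev}\\
2&4&$M_{33}=0,\quad M_{11}M_{23}^2=M_{22}M_{13}^2$&\cite{lav}; classes 4, 5 of \cite{lmw}\\
\hline
3&5&$M_{11}M_{23}^2=M_{22}M_{13}^2$&class 6 of \cite{lmw}\\
4&5&$M_{12}M_{33}=2M_{13}M_{23}$&only together with a zero \cite{lmw}\\
5&5&$M_{11}M_{22}M_{33}=M_{11}M_{23}^2+M_{22}M_{13}^2$&class 8 of \cite{lmw}\\
6&5&$(M_{12}M_{33}-2M_{13}M_{23})^2=M_{11}M_{22}M_{33}^2$&class 7 of \cite{lmw}\\
7&5&$M_{22}(M_{11}M_{33}+M_{13}^2)^2=4M_{11}M_{13}^2M_{23}^2$&new\\
8&5&$M_{33}(4M_{12}^2-M_{11}M_{22})^2$&new\\
&&$\quad=8M_{12}(2M_{12}M_{13}-M_{11}M_{23})(2M_{12}M_{23}-M_{22}M_{13})$&\\
\hline
\end{tabular}
\caption{The patterns that are needed in addition to the plain textures.}
\label{tabpat}
\end{table}

\begin{table}
\begin{tabular}{|c|l|l|}
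\hline
&Non-zero entries of $\mathcal M$&$u^TMu$\\
\hline\hline
1&$12,\ 13,\ 2h,\ 3h,\ hh$&$au_1u_2+bu_1u_3+q^2$\\
2&$12,\ 1g,\ 2g,\ gh,\ hh,\ 3h$&$au_1u_2+bu_3r+r^2$\\
3&$12,\ 33,\ 1h,\ 2h,\ 3h,\ hh$&$au_1u_2+bu_3^2+(r+cu_3)^2$\\
4&$11,\ 22,\ 1g,\ 3g,\ 2h,\ 3h,\ gh$&$pq+au_1^2+bu_2^2$\\
5&$12,\ 1g,\ 3g,\ gg,\ 2h,\ 3h,\ hh$&$p^2+q^2+au_1u_2$\\
6&$1f,\ 2f,\ ff,\ 1g,\ 3g,\ 2h,\ 3h,\ gh$&$pq+r^2$\\
7&$12,\ 1f,\ ff,\ fg,\ 3g,\ 2h,\ 3h,\ gh$&$(au_1+q)^2+bu_3q+cu_1u_2$\\
8&$1f,\ 2g,\ fg,\ 1f',\ 3f',\ ff',\ 2g',\ 3g',\ gg'$&$pq+au_1p+bu_2q$\\
\hline
\end{tabular}
\caption{Models for the patterns of Table~\ref{tabpat}. In the second column, letters label heavy fermions. In the third, $p=p_1u_1+p_3u_3$, $q=q_2u_2+q_3u_3$ and $r=r_1u_1+r_2u_2$, and all coefficients are free.}
\label{tabmod}
\end{table}

The converse follows from Table~\ref{tabmod}. Integrating out the heavy fields gives the quadratic forms in its last column, and these satisfy the constraints of Table~\ref{tabpat}. For pattern 8, for instance, take twice the listed form and put $\omega=p_1q_2-ab$. The three brackets in the constraint are then $4p_1q_2\omega$, $2p_1q_3\omega$ and $2p_3q_2\omega$, while $M_{12}=p_1q_2$ and $M_{33}=2p_3q_3$.

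In each row the coefficients can be recovered from $M$, up to finitely many choices and a rescaling of $p$ against $q$. This gives the stated $d$. Each non-linear constraint is of first degree in some element of $M$, with coprime coefficients, so it is irreducible and the constraints describe the pattern exactly. These models have $n\leq4$, and a pivot adds at most three heavy fields.

The next three sections prove that there are no other patterns.

\section{Mass matrices as graphs}\label{graphs}

This section replaces a model by a graph, and expresses $d$ through a configuration of points in a plane. The boundary values used here are modelled on those of electrical networks \cite{networks}, and the configurations are orthogonal representations of graphs \cite{lovasz}. Graph matchings have recently been used to count massless fermions \cite{patel}.

A \emph{graph} has $N$ vertices joined by edges, with loops allowed, and it also has legs. A \emph{leg} is an extra node joined by one \emph{leg edge} to a vertex, its \emph{terminal}. Different legs may share a terminal. Vertices and legs together are called nodes. Every edge carries a free weight, and the weights form a symmetric matrix $X$ indexed by the nodes.

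A \emph{solution} assigns a complex number $\psi_i$ to each node so that $(X\psi)_i=0$ at every vertex. Its boundary values at leg $\alpha$ are
\begin{equation}
u_\alpha=(X\psi)_\alpha,\qquad v_\alpha=-\psi_\alpha .
\end{equation}
Thus $u_\alpha$ is proportional to the value of $\psi$ at the terminal. Let $\Lambda$ be the space of boundary values $(u,v)$ of all solutions.

The symmetry of $X$ gives $u\cdot v'=v\cdot u'$ for any two elements of $\Lambda$. It also shows that the linear dependences among the vertex equations are exactly the solutions with zero boundary values. Hence $\dim\Lambda$ equals the number of legs.

Given a model, take all $3+n$ fields as vertices and the non-zero entries of $\mathcal M$ as edges, and attach a leg to each light field. Then $\Lambda$ is the relation $v=Mu$, up to Eq.~\ref{scale}. For any graph, define the pattern as the closure of the family of spaces $\Lambda$ at generic weights. Pivots act on these spaces without restriction.

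For a set $B$ of vertices, let $\Gamma(B)$ be the set of nodes adjacent to some member of $B$. A looped vertex counts as its own neighbour. Put
\begin{equation}
\sigma(B)=|\Gamma(B)|-|B| ,
\end{equation}
and call the graph \emph{reduced} if $\sigma(B)\geq2$ for every non-empty $B$. In a reduced graph every vertex has at least three neighbours.

Appendix~\ref{appred} shows that, if no family decouples, a graph with the fewest vertices among those giving a pattern up to pivots is reduced. With two legs there is one exception, a single unlooped vertex.

From now on the weights are generic. Let $w_i$ be the linear function $\psi\mapsto\psi_i$ on the space of solutions. Appendix~\ref{appred} also shows that a reduced graph has these properties:
\begin{enumerate}
\item A solution is determined by its boundary values.
\item Any two of the $w_i$ are linearly independent.
\item Three of the $w_i$ are dependent if and only if their nodes lie in some $\Gamma(B)$ with $\sigma(B)=2$.
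\end{enumerate}
With three legs, the nodes are therefore distinct points of a projective plane.

Now vary the weights. Differentiating $X\psi$ and contracting with $\psi$ gives
\begin{equation}
\psi^T\dot X\psi=u\cdot\dot v-v\cdot\dot u=u^T\dot Mu .
\end{equation}
The middle expression is invariant under pivots. So the tangent space to the pattern is spanned by the products $w_iw_j$, one for each edge. Call a symmetric bilinear form $Q$ a \emph{normal} if
\begin{equation}\label{normal}
Q(w_i,w_j)=0\quad\textrm{on every edge } ij,\ \textrm{including loops and leg edges}.
\end{equation}
The normals form a space of dimension $6-d$, or $3-d$ for two legs.

For solutions $\phi$ and $\chi$, write $\phi\chi$ for the form with values $\phi_i\chi_j+\chi_i\phi_j$. Every form of rank at most two is of this kind. A square $\phi^2$ is a normal exactly when $\phi$ vanishes at an end of every edge.

One further observation will be used repeatedly. If a non-zero solution vanishes at an end of each leg edge, then it has $v_\alpha=0$ on some set $S$ of families and $u_\alpha=0$ on the rest. This means that $\Delta_S=0$. Since the weights are generic, \emph{a principal minor then vanishes on the whole pattern}.

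\section{The patterns with two or more constraints}\label{two}

This section shows that every pattern with $d\leq4$ is a pivot of a plain texture or of pattern 1 or 2.

\subsection{Decoupled families and shared terminals}

Take first a reduced graph with two legs and a non-zero normal $Q$. The neighbours of any vertex span the two-dimensional space of the $w_i$, so by Eq.~\ref{normal} every vertex lies in the kernel of $Q$. There is then only one vertex, and it is looped. After a pivot this graph gives $M_{11}=0$, and the exceptional unlooped vertex gives $M_{11}=M_{22}=0$.

So a two-family pattern that is not diagonal is either unconstrained, or has one vanishing principal minor, or has two at opposite corners of the square of minors. A pivot on one prescribed family, or no pivot, is enough to make each of these plain.

Suppose that family 3 of a three-family model decouples. By Eq.~\ref{scale}, $M_{33}$ is either zero or free. The other block is the pattern of the model with $\nu_3$ removed. Hence $V$ is a pivot of a plain texture.

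Suppose instead that nothing decouples, and that legs 1 and 2 share a terminal. Removing leg 1 leaves a two-leg graph, with boundary values $(u_2,\bar v_2,u_3,v_3)$. If $\kappa$ is the ratio of the two leg weights, then $u_1=\kappa u_2$ and $v_2+\kappa v_1=\bar v_2$. Make the two-leg pattern plain, using at most a pivot on 3. A pivot on 1 then gives a plain texture with $M_{11}=M_{13}=0$.

\subsection{Three distinct terminals}\label{pencils}

When $d\leq4$ there is a pencil of normals, that is, a two-dimensional space of them. The following statement will be needed again in Appendix~\ref{appsize}.

\begin{quote}
\emph{Suppose that a reduced graph with three distinct terminals has a pencil of normals that is not spanned by two squares. Then either $N=3$, or $N=4$ and one vertex is adjacent to all three terminals, of which two are adjacent and the third is looped.}
\end{quote}

The first alternative is a plain texture. The second is the graph of pattern 2 after a pivot on 3.

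To prove the statement, note that the neighbours of a vertex $i$ span at least a line. The linear functions $Q(w_i,\cdot)$, for $Q$ in the pencil, all vanish on that line, so they are proportional. Every vertex therefore lies in the kernel of some non-zero member of the pencil.

No pencil of normals can have the form $\phi Y$, with $Y$ a two-dimensional space of solutions. If it did, $\phi$ would vanish at every vertex. The equations at the three terminals would then make it vanish at the legs too.

It is classical that a pencil of singular conics has a common kernel or a common linear factor. In either case it is spanned by two squares or has the form $\phi Y$. The pencil must therefore contain a non-singular $Q$, and it has at most three singular members. If none of these has rank one, their kernels are three points at most, and $N=3$.

Otherwise the pencil contains a square $\phi^2$. Let $L$ be the line $w(\phi)=0$. Since $\det(Q+\tau\phi^2)$ is linear in $\tau$, there is at most one other singular member. Its kernel is a point $z\notin L$ that is $Q$-orthogonal to $L$. As $\phi$ cannot vanish at every vertex, $z$ is a vertex. It has no loop, and all other vertices lie on $L$.

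The form $Q$ is non-degenerate on $L$, so a vertex on $L$ has at most one neighbour on $L$. To have three neighbours it must be adjacent to $z$, to a leg, and to one vertex on $L$. Hence $N\leq4$. If $N=4$, the three vertices on $L$ cannot all be looped, because only two points of $L$ have $Q(w,w)=0$. This leaves the graph in the statement.

\subsection{Pencils spanned by two squares}\label{squares}

Let the pencil be spanned by $\phi^2$ and $\chi^2$. There is at most one node $k$ at which $\phi$ and $\chi$ both vanish. Any edge that avoids $k$ joins a node where only $\phi$ is non-zero to a node where only $\chi$ is non-zero. So the graph with $k$ removed is bipartite.

Some leg edge avoids $k$, and $\phi$ and $\chi$ vanish at opposite ends of it. Two different principal minors therefore vanish. There are three possibilities on the cube of minors.
\begin{enumerate}
\item Two adjacent corners vanish. In a connected set of vanishing corners, some corner is next to a non-vanishing one. Pivoting to the latter gives $\Delta_{\{1\}}=\Delta_{\{1,2\}}=0$, that is, $M_{11}=M_{12}=0$.
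\item No two adjacent corners vanish, but two at distance two do. Pivoting to a common neighbour gives $M_{11}=M_{22}=0$.
\item Only two opposite corners vanish. Pivoting to a neighbour of one gives $M_{11}=C_{11}=0$, which is pattern 1.
\end{enumerate}
Each of these sets is irreducible and four-dimensional, so it equals $V$ if $d=4$.

If $d\leq3$, a pencil that is not spanned by two squares can always be found. Otherwise a three-dimensional space of normals would be spanned by three squares, with all its members of rank at most two. The three solutions would then span only a two-dimensional space $Y$, and $\phi Y$ would be a pencil of normals for $\phi\in Y$. This was excluded above. Since pattern 2 has $d=4$, every pattern with $d\leq3$ is a pivot of a plain texture.

\section{The patterns with one constraint}\label{one}

For $d=5$ the normal $Q$ is unique up to scale. If a principal minor vanishes, $V$ is a pivot of $M_{11}=0$, and this includes the case where $Q$ has rank one. Assume from now on that no principal minor vanishes, so that every pivot is allowed.

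Among the graphs giving $V$ up to pivots, choose $G$ with the fewest vertices and then the fewest edges. It is reduced, and its terminals are distinct.

\subsection{A normal of rank two}

Write $Q=\phi\chi$, and again let $k$ be the node, if any, where both solutions vanish. At the other nodes define $\lambda_i=\phi_i/\chi_i$, allowing the value $\infty$. By Eq.~\ref{normal}, $\lambda_j=-\lambda_i$ along every edge that avoids $k$. Each leg edge is then of one of four kinds: it meets $k$, or $\phi$ vanishes at both ends, or $\chi$ vanishes at both ends, or its ends have ratios $\pm\lambda$ with $\lambda\neq0,\infty$.

Fix such a $\lambda$, and add up the equations $\chi_i(X\phi)_i-\phi_i(X\chi)_i=0$ over all vertices with $\lambda_i=\pm\lambda$. Edges between two of these vertices cancel, and edges to $k$ give zero. Each leg edge with ratios $\pm\lambda$ gives a non-zero term, so there cannot be exactly one of them. The number of legs of the fourth kind is therefore 0, 2 or 3, and they share the same $\pm\lambda$.

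Suppose that legs 1 and 2 are of the fourth kind. If leg 3 is too, or if it meets $k$, then $\phi-\lambda\chi$ vanishes at an end of every leg edge, which is excluded. So one of the two solutions, say $\chi$, vanishes at both ends of the third leg edge.

After pivots, $\phi-\lambda\chi$ has $u_1=u_2=0$ and $\phi+\lambda\chi$ has $v_1=v_2=0$. The two have the same $(u_3,v_3)\neq0$. The first gives $v_3=M_{33}u_3$ and the second gives $u_3=(M^{-1})_{33}v_3$. Hence
\begin{equation}
M_{33}C_{33}=\det M .
\end{equation}
This is pattern 3 after a pivot on 1.

Suppose next that no leg is of the fourth kind. Neither $\phi$ nor $\chi$ may vanish at an end of every leg edge, so the second and third kinds both occur. Whatever the kind of the remaining leg, one of the two solutions vanishes at both ends of one leg edge and at an end of another. After relabelling and pivoting it has $u_1=v_1=u_3=0$. Then $u_2\neq0$, and $M_{12}=0$.

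\subsection{A normal of rank three}\label{rankthree}

The neighbours of a vertex $i$ now lie on the line orthogonal to $w_i$, and different vertices have different lines. If $\sigma(B)=2$, all of $\Gamma(B)$ is collinear, so $B$ is a single vertex. Any three neighbours of $i$ are collinear, so they lie in such a $\Gamma(B)$, and this $B$ must be $\{i\}$. Therefore
\begin{equation}\label{cubic}
|\Gamma(i)|=3\ \textrm{ for every vertex},\qquad \sigma(B)\geq3\ \textrm{ whenever } |B|\geq2 .
\end{equation}
The graph obeys three rules.
\begin{enumerate}
\item[(a)] Two vertices share at most one neighbour. In particular there is no 4-cycle, no two looped vertices are adjacent, and no looped vertex lies on a triangle.
\item[(b)] If at most two edges leave a non-empty set of vertices, leg edges included, then the set is a single looped vertex.
\item[(c)] No vertex is adjacent to all three terminals.
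\end{enumerate}
The first two follow from Eq.~\ref{cubic}. A vertex violating the third would impose a linear relation on $u_1,u_2,u_3$, and a principal minor would vanish.

Let $N_o$ be the number of loops and $E$ the total number of edges, including loops and leg edges. Counting neighbours gives
\begin{equation}\label{count}
P\equiv E-N=\tfrac12(N+N_o+3).
\end{equation}
Rescaling the $N$ vertices changes the weights but not $\Lambda$, so $P\geq d=5$. Appendix~\ref{appsize} shows that $P\leq5$. Hence $N+N_o=7$.

Replace each looped vertex and its two other edges by one \emph{marked} edge, and join the three legs into a single new vertex $\infty$. The result is a cubic graph on $8-2N_o$ vertices, with $N_o$ marked edges. By rule (b) it is 3-edge-connected. There are 1, 1, 2 and 4 such graphs on 2, 4, 6 and 8 vertices \cite{atlas}, and they can be examined in turn.

\begin{enumerate}
\item $N_o=3$. The graph is a triple edge with all three edges marked. This violates rule (c).

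\item $N_o=2$. The graph is the tetrahedron, which leaves a triangle when $\infty$ is removed. Marking two leg edges gives pattern 4, and marking two sides gives pattern 5. Marking one of each creates a 4-cycle.

\item $N_o=1$. In $K_{3,3}$ three 4-cycles avoid $\infty$, and one mark destroys at most two of them. Removing $\infty$ from the prism leaves a square and a triangle with a common edge. The mark must lie on the square, and it cannot lie on the common edge, since the triangle would become a 4-cycle. The opposite edge gives pattern 6. Either of the other two gives pattern 7.

\item $N_o=0$. Every 4-cycle must pass through $\infty$. No vertex of the cube or of the M\"obius ladder has this property. The other two graphs are $K_{3,3}$ and the prism, each with one vertex replaced by a triangle. In the first, $\infty$ must be one of two vertices that have the same neighbours, and the other then violates rule (c). The second has two 4-cycles with a common edge. Placing $\infty$ at either end of this edge gives pattern 8.
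\end{enumerate}
This completes the proof of the classification.

\subsection{The new relations}

Patterns 4, 7 and 8 are not pivots of the previously known patterns, or of each other. To see this, substitute $M+\tau zz^T$ into a constraint, with $M$ and $z$ generic, and take the degree in $\tau$. Such a line consists of the spaces $\Lambda$ that contain a fixed plane, so the number of its intersections with a pattern is unchanged by pivots. The degree is 1 for a single zero, and it is $2,2,3,3,4,5$ for patterns 3 to 8.

It remains to separate patterns 3 and 4. Pattern 3 can be written $M_{13}C_{13}=M_{23}C_{23}$. Up to a common factor, pivots only change the signs of these two products, so they never give pattern 4.

With suitable labels, each of the three new patterns contains the texture $M_{ee}=M_{e\mu}=0$. That texture fits current oscillation and cosmological data \cite{kitagawa}, so all three are allowed by experiment.

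\section{Predictions for the mixing matrix}\label{mixing}

This section shows that the only patterns able to constrain the mixing matrix independently of the masses already occur with three heavy fermions or fewer. Patterns that force two equal masses are ruled out by oscillation data and are ignored.

Call a pattern \emph{special} if a family decouples, or if $M$ has a null vector with a zero component, or if $d\leq3$. The second condition is $\det M=C_{\alpha\alpha}=0$, and it is the one behind the $\theta_{13}=0$ models of \cite{low}.

The classification gives all the other special patterns. They are pivots of a plain texture with at most three entries that connect the three families. Such a texture is a triangle, a path, or a path with one loop. Applying the allowed pivots and discarding the cases with $\det M=C_{\alpha\alpha}=0$ leaves the following, up to permutations:
\begin{enumerate}
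\item[(i)] $M$ or $M^{-1}$ has a zero diagonal;
\item[(ii)] $M_{11}=M_{22}=\det M=0$;
\item[(iii)] $M$ or $M^{-1}$ has zeros in the 22, 33 and 13 positions.
\end{enumerate}

The same procedure gives the patterns with $d=4$ that are not special. Ten of them are the vanishing of one of the pairs
\begin{equation}\label{ten}
\begin{array}{lllll}
(M_{11},M_{22}),&(M_{11},M_{12}),&(M_{11},M_{23}),&(C_{11},C_{22}),&(C_{11},C_{23}),\\
(M_{11},C_{11}),&(M_{11},C_{12}),&(C_{11},M_{12}),&(M_{11},\det M),&(M_{12},\det M),
\end{array}
\end{equation}
with any special component omitted. The other five are the pivots of pattern 2, namely
\begin{eqnarray}
M_{33}=0,&\quad&M_{11}M_{23}^2=M_{22}M_{13}^2,\label{fa}\\
M_{11}=0,&\quad&M_{22}M_{13}=2M_{12}M_{23},\label{fb}\\
Mz=0,&\quad&M_{13}z_1=M_{23}z_2\quad\textrm{for some } z\neq0,\label{fc}
\end{eqnarray}
and the inverses of the first two. Eq.~\ref{fa}, its inverse and Eq.~\ref{fc} are absent from the lists of \cite{lav,lmw}.

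Appendix~\ref{appmix} proves the following.

\begin{quote}
\emph{If a pattern is not special, then for any charged lepton mass matrix the values of $(\theta_{12},\theta_{13},\theta_{23},\delta)$ fill an open set. They obey no relation that is independent of the neutrino masses and Majorana phases.}
\end{quote}

Every special pattern is a plain texture or a type I seesaw with at most three singlets. Indeed, a rank one block needs one singlet, a null vector with a zero component or case (ii) needs at most two, and an inverse texture needs three with $M_D$ diagonal. All of these were included, with every texture of $M_\ell$, in the search of \cite{low}. The conclusion of that search, that a physical mixing angle can only be fixed at zero, therefore holds for every $n$. For non-diagonal $M_\ell$ this last step relies on the published search.

For diagonal $M_\ell$ the special patterns can be excluded directly, as is already known for several of them \cite{fgm,lmw}. Write $U=U_{\rm MNS}$. The $3\sigma$ ranges of \cite{nufit} lie within
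\begin{equation}
0.275\leq s_{12}^2\leq0.345,\qquad 0.020\leq s_{13}^2\leq0.025,\qquad 0.43\leq s_{23}^2\leq0.60,\qquad \rho\equiv\frac{\Delta m^2_{21}}{|\Delta m^2_{31}|}<0.035 .
\end{equation}
No element of $U$ can vanish in these ranges. This excludes a decoupled family and a null vector with a zero component.

In case (i) the matrix can be made real by rephasing, and it is traceless. The modulus of one eigenvalue, labelled $j$, is the sum of the other two moduli. The vanishing $ee$ entry makes $|U_{ej}|^2$ a weighted mean of the other two $|U_{ei}|^2$, so $j=2$. For $M^{-1}$ this contradicts $m_2>m_1$. For $M$ it requires inverted ordering and $|U_{e2}/U_{e1}|^2\geq m_1/m_2>0.98$, whereas $|U_{e2}/U_{e1}|^2<0.53$.

In case (ii), normal ordering requires $|U_{\alpha3}/U_{\alpha2}|^2=\sqrt\rho<0.19$ for $\alpha=\mu$ or $\tau$, but this ratio exceeds $0.6$. Inverted ordering requires $1<|U_{\alpha1}/U_{\alpha2}|^2<1.02$ for two flavours. This fails for $e$. Holding for both $\mu$ and $\tau$, it would imply $|U_{e1}|<|U_{e2}|$.

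In case (iii), let $\beta$ and $\gamma$ be the flavours with diagonal zeros. For zeros in $M$ one has $(MM^\dagger)_{\beta\gamma}=0$. Thus $|U_{\beta3}U_{\gamma3}|=\rho|U_{\beta2}U_{\gamma2}|<0.02$, although the left side exceeds $0.08$.

For zeros in $M^{-1}$ with $\{\beta,\gamma\}=\{\mu,\tau\}$, the same argument gives $|U_{\mu3}U_{\tau3}|\leq|U_{\mu2}U_{\tau2}|$. The left side exceeds $0.47$ and the right side is below $0.37$. Finally, $(M^{-1})_{ee}=0$ requires $|U_{e3}|^2/m_3>(|U_{e1}|^2-|U_{e2}|^2)/m_1$, and so $m_3<0.09\,m_1$. The $m_3$ term then dominates $(M^{-1})_{\mu\mu}$ and $(M^{-1})_{\tau\tau}$, and neither can vanish.

A viable model with diagonal $M_\ell$ therefore has no mass-independent mixing relation, and it has $d\geq4$. After three unphysical phases are removed, its light mass matrix has $2d-3\geq5$ real parameters. If it has exactly five, it is one of the fifteen patterns above, with some assignment of flavours.

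\section{Renormalisation of the constraints}\label{rge}

Below the seesaw scale, with only the Standard Model fields active, one-loop running acts in the charged lepton mass basis as $M\rightarrow RMR$ with $R$ diagonal. This was used to show the stability of particular constraints in \cite{low,lmw}. It is an instance of Eq.~\ref{scale}, so for diagonal $M_\ell$ every pattern is stable, including the new ones. Threshold corrections and two-loop terms need not preserve them.

\section{Conclusion}

The constraints that Abelian family symmetries can place on a seesaw mass matrix form a finite list. Each is a pivot of a set of texture zeros or of one of eight patterns, and no more than seven heavy fermions are needed. Going beyond the type I seesaw with three singlets adds three types of relation, and further pivots of the known types. It adds no mass-independent prediction for the mixing matrix.

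With diagonal charged leptons, any successful prediction of such a model must involve the neutrino masses or Majorana phases, and the most predictive candidates are the fifteen patterns of Sec.~\ref{mixing}. The three of these that are missing from earlier lists have not been fitted to the data here.

The classification assumes Eq.~\ref{seesaw} with independent non-zero entries. It does not cover Dirac neutrinos, radiative mass generation, or relations among couplings imposed by CP or non-Abelian symmetries.

\appendix

\section{Reduction of a graph}\label{appred}

This appendix shows that a smallest graph is reduced, and derives the three properties listed in Sec.~\ref{graphs}. The merging step is a version of a standard contraction in matching theory \cite{matching}.

Assume that no family decouples, and let $B$ be a minimal non-empty set with $\sigma(B)\leq1$. Put $B_1=B\setminus\Gamma(B)$. The neighbours of $B_1$ lie in $\Gamma(B)\setminus B$, which has $|B_1|+\sigma(B)$ elements, so $\sigma(B_1)\leq\sigma(B)$. By minimality, $B_1$ is empty or equal to $B$. There are thus two cases.

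\emph{The set $B$ has at most one neighbour outside itself.} If it has none, delete it. If the neighbour is a leg, that family decouples. Otherwise the neighbour is a vertex $z$. By the dimension count of Sec.~\ref{graphs}, the equations in $B$ restrict $\psi_z$ and $F=\sum_{j\in B}X_{zj}\psi_j$ to a line.

If this line is $F=c\psi_z$, then $c$ is either zero or freely adjustable by rescaling the edges from $z$ to $B$. So $B$ can be deleted, or replaced by a loop at $z$. If the line is $\psi_z=0$, then $z$ is not a terminal, since its family would decouple. The equation at $z$ only fixes $F$, and both $B$ and $z$ can be deleted.

\emph{The set $B$ is disjoint from $\Gamma(B)$, and $|\Gamma(B)|\geq2$.} Minimality gives $|\Gamma(B)|=|B|+1$. By Hall's theorem it also gives a matching of $B$ into $\Gamma(B)$ that avoids any prescribed node. So the block of $X$ with rows $B$ and columns $\Gamma(B)$ has a one-dimensional kernel, spanned by a vector $c$ with no zero component.

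If $\Gamma(B)$ contains no leg, the equations in $B$ say that $\psi_z=c_z\psi_0$ for $z\in\Gamma(B)$. The equations in $\Gamma(B)$ can be solved for the values on $B$ exactly when their sum with coefficients $c_z$ holds. Thus $B$ can be deleted and $\Gamma(B)$ merged into one vertex. Its weights are $\sum_zc_zX_{zj}$, and $\sum_{z,z'}c_zc_{z'}X_{zz'}$ on its loop. Those that are not identically zero are again independent free parameters.

If $\Gamma(B)$ contains a leg, removing its terminal from $B$ does not increase $\sigma$. So $B$ is that terminal alone, with one other neighbour $z$. If $z$ is a vertex, delete the leg and regard the terminal as a leg attached to $z$. This is a pivot. If $z$ is a leg, then either a third family decouples or the graph reduces to the two-leg exception.

Every step lowers $N$, so a smallest graph is reduced.

For the three properties, note that a square submatrix of $X$ has non-zero determinant whenever its rows can be matched to its columns along edges. A term of the determinant consists of directed cycles and of directed paths, and each path starts at a node that labels a row but not a column. The monomial determines the paths and their directions. Reversing a cycle does not change the sign, so equal monomials cannot cancel.

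In a reduced graph the vertex equations therefore have rank $N$, which is the first property. The functions $w_i$ on a set $A$ of nodes are independent exactly when this rank is kept after deleting the columns $A$. By Hall's theorem, that means $|\Gamma(B)\setminus A|\geq|B|$ for all $B$. Taking $|A|=2$ and $|A|=3$ gives the other two properties.

\section{The size of a graph with a non-singular normal}\label{appsize}

This appendix shows that the graph $G$ of Sec.~\ref{rankthree} has $P\leq5$. Since $N+N_o$ is odd by Eq.~\ref{count}, it is also enough to show $N+N_o\leq8$. The method is to delete an edge next to a leg and apply Sec.~\ref{two} to what remains.

Choose a terminal $t$ and an edge $e=ta$, other than its leg edge, by the first of these options that is available.
\begin{enumerate}
\item The terminal $t$ is looped, and $e$ is the loop.
\item The vertices $t$ and $a$ are adjacent terminals.
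\item The terminal and the edge are arbitrary.
\end{enumerate}
Let $b$ be the remaining neighbour of $t$.

Delete $e$, and apply the steps of Appendix~\ref{appred} to $t$ and $a$. The vertex $t$ becomes a leg attached to $b$. In option 2, $a$ becomes a leg attached to its remaining neighbour $c$. In option 3, write $\Gamma(a)=\{t,c,c'\}$. If $c'=a$, then $a$ is replaced by a loop at $c$. Otherwise $a$ is removed, and $c$ and $c'$ are merged. Call the result $G'$.

The graph $G'$ is reduced. In options 1 and 2, no remaining vertex changes its neighbours. In option 3, rule (a) shows that each vertex keeps at least three neighbours. Any set of two or more vertices has $\sigma$ at most one less than the corresponding set in $G$, so Eq.~\ref{cubic} gives $\sigma\geq2$.

Deleting $e$ leaves the vertex equations with rank $N$. The pattern of $G'$ is therefore, up to pivots, contained in $V$, as the limit in which the weight of $e$ vanishes. It is not equal to $V$, by the choice of $G$. Hence it has dimension at most four.

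\emph{Two legs of $G'$ share a terminal.} In option 1, this means that $b$ is a terminal. Rule (b), applied to the vertices other than $t$ and $b$, gives $N=3$. In option 2, either $b=c$ or one of $b,c$ is the third terminal. So $t$, $a$ and one further vertex form a triangle or a path of terminals. Rule (b), applied to the rest, gives $N\leq4$. In both cases $N+N_o\leq8$.

In option 3, rule (c) leaves only the possibility that $a$ is adjacent to $t$, $b$ and a second terminal. In that case choose the edge $tb$ instead. If the same thing happens again, then by rule (a) $b$ is adjacent to $t$, $a$ and the third terminal. Only two edges leave these five vertices for the rest of the graph, so $N=6$ and $N_o=1$.

It may now be assumed that $G'$ has distinct terminals, so Sec.~\ref{pencils} applies to it.

\emph{The graph $G'$ has three vertices, or is the four-vertex graph of Sec.~\ref{pencils}.} Then $G'$ has $E'-N'\leq4$, and all its looped vertices are terminals. Deleting $e$ lowers $E-N$ by one. The later steps preserve it unless two edges are fused in the merger, and by rule (a) this requires loops at both $c$ and $c'$.

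If that happened, the merged vertex would be a terminal of $G'$. So $c$ or $c'$ would be a looped terminal of $G$, which option 3 excludes, or would be $b$, which would put a looped vertex on a triangle. Hence $P\leq5$.

\emph{The graph $G'$ has normals $\phi^2$ and $\chi^2$.} Suppose that $\phi$ vanishes at the leg $t$. It corresponds to a solution of $G$ with $e$ deleted that vanishes at the vertex $t$. Restoring $e$ disturbs only the equation at $t$, and this can be repaired by changing the value on its leg. The result is a non-zero solution of $G$ that vanishes at an end of every leg edge, contrary to the assumption of Sec.~\ref{one}. The same holds for $\chi$.

Both solutions are therefore non-zero at the leg $t$, and both vanish at its terminal in $G'$. That terminal is the node $k$ of Sec.~\ref{squares}, and $G'$ without it is bipartite.

Let $K$ consist of the vertices of $G$ other than $t$ and $b$. If $b$ was one of the merged vertices, say $b=c$, omit $a$ and $c'$ from $K$ as well. The subgraph on $K$ is bipartite, since splitting a merged vertex back into the path $c,a,c'$ preserves this property. (A looped $a$ in option 3 cannot occur here, as it would leave a loop at $c\neq k$.)

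At most five edges leave $K$: two leg edges, and at most three to the omitted vertices. The two sides of $K$ thus satisfy $\sigma(K_1)+\sigma(K_2)\leq5$. By Eq.~\ref{cubic}, one side has at most one vertex. Each vertex on the other side then has at least two edges leaving $K$, so $|K|\leq3$.

If two vertices were omitted, $N\leq5$ and $N_o\leq2$. If four were omitted, $N\leq7$ and only $c'$ can be looped, because $t,a,b$ form a triangle. In both cases $N+N_o\leq8$.

\section{Patterns that leave the mixing free}\label{appmix}

This appendix shows that, for a pattern that is not special, the eigenvector directions of $MM^\dagger$ fill an open subset of their six-dimensional real space. Multiplying by a fixed $U_\ell^\dagger$ then gives the statement of Sec.~\ref{mixing}. Here $U$ denotes $U_\nu$, and
\begin{equation}
M=U\,{\rm diag}(\mu_1,\mu_2,\mu_3)\,U^T,
\end{equation}
with distinct $|\mu_i|$.

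First, no element of $U$ vanishes on an open subset of $V$. Otherwise, after relabelling, $My=\mu y^*$ for a vector with $y_1=0$. If $\mu=0$, the pattern is special. If $\mu\neq0$ and family 1 does not decouple, then $y\propto(0,M_{13},-M_{12})$. Under Eq.~\ref{scale} with real $D$ near the identity, $y$ becomes $D^{-1}y$ and $My$ becomes $DMy$, up to a common factor. So $Dy^*\propto D^{-1}y^*$ for all such $D$. Then $y$ has only one non-zero component, and that family decouples.

Work on an open subset where $U$ has no zeros and the map to the eigenvector directions has constant rank. Suppose that the rank is less than six. Let $L_U$ be the three-dimensional complex space obtained by varying the $\mu_i$ at fixed $U$. The fibre through $M$ is locally $V\cap L_U$, so this intersection has complex dimension at least $d-2$. That is impossible for $d=6$.

For $d=5$ it means that $L_U\subset V$, and the $\mu_i$ can be taken non-zero. Rescale family 1 infinitesimally, and put $Y_{ij}=U_{1i}^*U_{1j}\neq0$. In the mass basis the off-diagonal elements of $MM^\dagger$ change by
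\begin{equation}
(|\mu_i|^2+|\mu_j|^2)\,Y_{ij}+2\mu_i\mu_j^*\,Y_{ij}^* .
\end{equation}
Every choice of the phases of the $\mu_i$ near their original values gives a tangent vector to the image at the same point. The constant function and the six functions $\mu_i\mu_j^*$, $i\neq j$, of these phases are linearly independent. So these vectors span all six directions, a contradiction.

For $d=4$, the intersection must contain a curve in the projective plane of the $\mu_i$. The map $M\rightarrow(M^{-1})^*$ preserves $L_U$, so a pattern and its inverse need not both be examined. Two facts will be used. A vanishing $2\times2$ minor of $U$ would imply a vanishing element of $U$. Also, the elements in one row of $M$ are independent linear functions of the $\mu_i$.

In this plane $M_{\alpha\beta}=0$ is a line different from the coordinate lines, $C_{\alpha\beta}=0$ is a smooth conic, and $\det M=0$ consists of the coordinate lines. Up to inversion, a pair in Eq.~\ref{ten} can therefore share a curve only if it is a pair of elements that are proportional on $L_U$. There are three such pairs to consider.
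\begin{enumerate}
\item $M_{11}$ and $M_{12}$ lie in one row, so they are not proportional.
\item If $M_{22}\propto M_{11}$, the three ratios $U_{2i}/U_{1i}$ are roots of one quadratic equation. Two of them coincide, and a $2\times2$ minor of $U$ vanishes.
\item The matrices $MM^\dagger M$ and $C^*$ both lie in $L_U$. So $M_{23}\propto M_{11}$ would give $(MM^\dagger M)_{11}C_{23}^*=(MM^\dagger M)_{23}C_{11}^*$ on an open subset of this plain texture, and hence on all of it. For $M_{12}=M_{13}=1$ and $M_{22}=M_{33}=2$, the two sides are 4 and 16.
\end{enumerate}

For Eq.~\ref{fa}, the curve would be the line $M_{33}=0$. On this line $M_{13}$ and $M_{23}$ are coprime, so $M_{13}^2$ would divide the linear function $M_{11}$. Then $M_{11}$ would vanish on the line and be proportional to $M_{33}$, which is excluded as in item 2.

For Eq.~\ref{fb}, the curve would be the line $M_{11}=0$, on which $M_{12}$ and $M_{13}$ are coprime. Then $M_{22}$ would be a linear combination of $M_{12}$ and $M_{11}$ on $L_U$. The ratios $U_{2i}/U_{1i}$ would again satisfy one quadratic equation.

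For Eq.~\ref{fc}, the curve would be a line $\mu_j=0$, with $z$ the conjugate of the $j$th column of $U$. Along it, the third column of $M$ takes every value with $\sum_\alpha z_\alpha M_{\alpha3}=0$. As $z$ has no zero component, these values do not all satisfy $M_{13}z_1=M_{23}z_2$.

The rank is therefore six in every case.

\end{document}
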